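\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}
\newcommand{\Mwf}{\mathcal{M}}
\newcommand{\Nwf}{\mathcal{N}}
\newcommand{\Gwf}{\mathcal{G}}
\newcommand{\afrak}{\mathfrak{a}}
\newcommand{\bfrak}{\mathfrak{b}}
\newcommand{\cfrak}{\mathfrak{c}}
\newcommand{\dfrak}{\mathfrak{d}}
\newcommand{\gfrak}{\mathfrak{g}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\rfrak}{\mathfrak{r}}
\newcommand{\sfrak}{\mathfrak{s}}
\newcommand{\Cor}{\mathbb{C}}
\newcommand{\Dor}{\mathbb{D}}
\newcommand{\Por}{\mathbb{P}}
\newcommand{\Qor}{\mathbb{Q}}
\newcommand{\Qnm}{\dot{\mathbb{Q}}}
\newcommand{\Snm}{\dot{\mathbb{S}}}
\newcommand{\Pit}{\mathbf{P}}
\newcommand{\res}{{\upharpoonright}}
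\newcommand{\conc}{{}^\frown}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{Splitting, bounding and almost disjointness\\ without templates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Mej\'ia's theorem that some ccc poset forces $\sfrak=\theta<\bfrak=\mu<\afrak=\cfrak=\lambda$ whenever $\theta<\kappa<\mu<\lambda$ are uncountable regular cardinals, $\kappa$ is measurable and $\lambda^\kappa=\lambda$. All the other cardinal invariants in that theorem are obtained as well, and its hypothesis $\theta^{<\theta}=\theta$ is not needed. The proof uses only ordinary finite support iterations. One symmetry argument about Cohen reals replaces the preservation theory for template iterations.
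\end{abstract}

\section{Introduction}\label{SecIntro}

Shelah \cite{shelah} proved the consistency of $\dfrak<\afrak$ by taking ultrapowers of a ccc poset by a measure on $\kappa$. An ultrapower destroys the mad families of size $\geq\kappa$ and keeps a scale of regular length $\mu>\kappa$. Repeating this $\lambda$ times gives $\bfrak=\dfrak=\mu<\afrak=\lambda$, provided that the limit steps also keep the scale. In the same paper Shelah introduced iterations along templates, which describe this construction and allow one to remove the measurable cardinal.

Mej\'ia \cite[Thm.~7.1]{mejia} showed that the splitting number can be given, in addition, an uncountable regular value $\theta<\kappa$. Assuming $\theta^{<\theta}=\theta$ and $\lambda^\kappa=\lambda$, he forced
\[
\cov(\Nwf)\leq\pfrak=\sfrak=\gfrak=\theta<\add(\Mwf)=\bfrak=\cof(\Mwf)=\mu<\non(\Nwf)=\afrak=\rfrak=\cfrak=\lambda .
\]
The difficulty is to keep $\sfrak\leq\theta$ while small non-definable posets are used to force $\pfrak\geq\theta$. For this purpose \cite{mejia} extends template iterations to such posets, using correct diagrams and innocuous extensions, and proves preservation theorems along templates. These are then applied to the Baumgartner--Dordal analysis of Hechler forcing \cite{baudor}. Fischer and Mej\'ia \cite{FM} later removed the measurable cardinal, assuming $\lambda^{<\lambda}=\lambda$, and also separated $\add(\Nwf)$ and $\cov(\Nwf)$ from $\sfrak$. Their proof builds on the same theory and adds an isomorphism-of-names argument. Proofs of $\dfrak<\afrak$ without templates are known \cite{shelah,Br07,Br21}, but \cite[Sect.~8]{mejia} leaves open whether the preservation results can be obtained in that setting.

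We prove Mej\'ia's theorem without templates, correct diagrams, good posets or book-keeping. Our poset also forces $\add(\Nwf)=\theta$, so it gives the variant \cite[Thm.~7.6]{mejia} too. We keep the measurable cardinal, and so do not reprove the result of \cite{FM}.

The idea is as follows. We add Cohen reals $c_i$, $i<\lambda$, at the first stage, and let the automorphisms that flip their bits act on the whole iteration. We arrange two things.
\begin{enumerate}[(1)]
\item Each condition is fixed by the flips of $c_i$, for all but $<\theta$ many $i$.
\item The images of a condition under the flips of $c_i$ above a sufficiently large integer form a centered set.
\end{enumerate}
By (1), every infinite $x\subseteq\omega$ has a name fixed by the flips of some $c_i$ with $i<\theta$. If $p$ forced $x\subseteq^*c_i$, flipping a tail of $c_i$ would give a condition forcing that $x\cap c_i$ is finite, and by (2) this condition is compatible with $p$. The same holds for $\omega\smallsetminus c_i$, so $c_i$ splits $x$. The bounds for $\gfrak$, $\rfrak$, $\cov(\Nwf)$ and $\non(\Nwf)$ are just as quick. Properties (1) and (2), and the ccc, follow from requirements on single iterands that pass directly to ultrapowers and to unions of chains.

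Several ingredients come from earlier work. The chain of ultrapowers and the destruction of mad families are Shelah's. So is the rule for limit steps, namely to reinterpret the definable iterands and to take direct limits of the others \cite[Sect.~0]{shelah}. Brendle \cite{Br07,Br21} handles these steps by an amalgamated limit. The preservation of splitting families by symmetry goes back to Judah and Shelah \cite{JS}. Closest to our argument is the work of Goldstern, Kellner, Mej\'ia and Shelah \cite{GKMS}. They preserve a splitting family, added along specially constructed graphs, through symmetric iterations, and they make a small iterand symmetric by taking the product of all its variants. We use that last device. Our argument for $\gfrak$ adapts one of Blass \cite{Bl89}, and the null sets we use are those of \cite{Br91}. The contribution of this paper is the class of iterands in Definition~\ref{DefSym}, which works with plain Cohen reals and is closed under every operation in Shelah's construction.

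Section~\ref{SecPrel} collects standard facts. Section~\ref{SecSym} introduces symmetric iterations, Section~\ref{SecPres} contains the symmetry argument, and Section~\ref{SecMain} proves the main result. Section~\ref{SecQ} poses a question.

\section{Preliminaries and elementary forcing}\label{SecPrel}

Throughout, $\theta<\kappa<\mu<\lambda$ are uncountable regular cardinals, $\kappa$ is measurable and $\lambda^\kappa=\lambda$. Subsets of $\omega$ are identified with their characteristic functions.

\subsection{Cardinal invariants}\label{SubsecInv}

We follow \cite{barju,blass}. The ideals of meager and null sets are $\Mwf$ and $\Nwf$. A set $c$ \emph{splits} $x$ if $x\cap c$ and $x\smallsetminus c$ are infinite. Then $\sfrak$ is the least number of sets needed to split all infinite subsets of $\omega$, and $\rfrak$ is the least number of infinite sets that are not all split by one set. A family $\Gwf\subseteq[\omega]^\omega$ is \emph{groupwise dense} if it is $\subseteq^*$-downward closed and contains, for each partition of $\omega$ into finite intervals, a union of infinitely many of the intervals. The least number of such families with empty intersection is $\gfrak$.

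We use the following ZFC facts from \cite{barju,blass}. All the invariants considered are at most $\cfrak$, and
\begin{gather*}
\pfrak\leq\sfrak,\qquad \pfrak\leq\gfrak,\qquad \bfrak\leq\afrak,\qquad \bfrak\leq\dfrak,\qquad \add(\Nwf)\leq\cov(\Nwf),\\
\add(\Mwf)=\min\{\bfrak,\cov(\Mwf)\},\qquad \cof(\Mwf)=\max\{\dfrak,\non(\Mwf)\}.
\end{gather*}
Also, Martin's axiom for $\sigma$-linked posets and $<\theta$ dense sets implies $\pfrak\geq\theta$ and $\add(\Nwf)\geq\theta$, because Mathias--Prikry forcing and amoeba forcing are $\sigma$-linked. By the L\"owenheim--Skolem theorem, it suffices to check this axiom for posets of size $<\theta$.

\subsection{Forcing theory}

Posets are nonempty preorders. A set of conditions is \emph{linked} if its members are pairwise compatible, and \emph{centered} if each of its finite subsets has a lower bound. We write $\Por\lessdot\Por'$ if $\Por\subseteq\Por'$ and the inclusion preserves $\leq$, incompatibility and predense sets. If $\Por$ belongs to a transitive model $W$, then $\Por\lessdot_W\Por'$ means the same for the predense sets in $W$. In both cases it is enough to show that dense sets remain predense. If $\Por\lessdot\Por'$ and $G'$ is $\Por'$-generic, then $G'\cap\Por$ is $\Por$-generic, and $V^\Por$ stands for $V[G'\cap\Por]$.

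Hechler forcing is $\Dor=\omega^{<\omega}\times\omega^\omega$, where $(\tau,g)\leq(\sigma,f)$ iff $\sigma\subseteq\tau$, $f\leq g$ pointwise and $f(n)\leq\tau(n)$ for $|\sigma|\leq n<|\tau|$. It adds a dominating real and a Cohen real. The conditions with a given stem form a centered set. For transitive models $W\subseteq W'$ of ZFC we have $\Dor^W\lessdot_W\Dor^{W'}$ \cite{JS}: compatibility is arithmetical, antichains are countable, and so maximality of an antichain is a $\boldsymbol\Pi^1_1$ statement.

An \emph{iterand over $\Por$} is a pair $\Qnm=(A,\dot\leq)$, where $A$ is a nonempty set \emph{of the ground model} and $\dot\leq$ is a $\Por$-name for a preorder on $A$. Two such names are identified when they are forced to be equal. In an \emph{iteration} $\langle\Por_\xi,\Qnm_\xi\rangle_{\xi<\zeta}$, each $\Qnm_\xi=(A_\xi,\dot\leq_\xi)$ is an iterand over $\Por_\xi$. For $\xi\leq\zeta$, the poset $\Por_\xi$ consists of the finite partial functions $p$ on $\xi$ with $p(\eta)\in A_\eta$, and
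\[
q\leq p\iff \dom p\subseteq\dom q\ \text{ and }\ q\res\eta\Vdash q(\eta)\leq_\eta p(\eta)\text{ for all }\eta\in\dom p .
\]
This is the usual finite support iteration, restricted to a dense set. For $r\in\Por_\xi$ and $a\in A_\xi$, put $r\conc a=r\cup\{(\xi,a)\}$. The following lemma is familiar from matrix iterations (compare \cite{BF}).

\begin{lemma}\label{Emb}
Let $\langle\Por_\xi,\Qnm_\xi\rangle_{\xi<\zeta}$ and $\langle\Por'_\xi,\Qnm'_\xi\rangle_{\xi<\zeta}$ be iterations with $A_\xi\subseteq A'_\xi$ for all $\xi$.
\begin{enumerate}[(a)]
\item If $\Por_\zeta\lessdot\Por'_\zeta$, then $\Por_\xi\lessdot\Por'_\xi$ for all $\xi\leq\zeta$.
\item If $\xi\leq\zeta$ is a limit and $\Por_\eta\lessdot\Por'_\eta$ for all $\eta<\xi$, then $\Por_\xi\lessdot\Por'_\xi$.
\item If $\xi<\zeta$ and $\Por_\xi\lessdot\Por'_\xi$, then $\Por_{\xi+1}\lessdot\Por'_{\xi+1}$ iff $\Por'_\xi$ forces $\Qnm_\xi\lessdot_{V^{\Por_\xi}}\Qnm'_\xi$.
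\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $\Por_\xi\lessdot\Por_\zeta\lessdot\Por'_\zeta$, and order and compatibility in $\Por'_\xi$ are those of $\Por'_\zeta$.

(b) Order and compatibility of two conditions are decided at some $\eta<\xi$. Let $E\subseteq\Por_\xi$ be dense and $p\in\Por'_\eta$ with $\eta<\xi$. Since $\{e\res\eta: e\in E\}$ is dense in $\Por_\eta$, there are $e\in E$ and $r\in\Por'_\eta$ below $p$ and $e\res\eta$. Then $r\cup e\res[\eta,\xi)$ extends $p$ and $e$.

(c) Below, $G'$ is $\Por'_\xi$-generic and $G=G'\cap\Por_\xi$. Assume $\Por_{\xi+1}\lessdot\Por'_{\xi+1}$. If $a\leq b$ in $\Qor_\xi$, then $r\conc a\leq r\conc b$ for some $r\in G$. This persists in $\Por'_{\xi+1}$, so $a\leq b$ in $\Qor'_\xi$. The same argument applies to incompatibility. If $\dot E$ is a $\Por_\xi$-name for a predense subset of $\Qnm_\xi$, then $\{r\conc a: r\Vdash a\in\dot E\}$ is predense in $\Por_{\xi+1}$, hence in $\Por'_{\xi+1}$. So $\dot E$ is forced to be predense in $\Qnm'_\xi$.

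For the converse, preservation of $\leq$ is immediate. If $p,q\in\Por_{\xi+1}$ have a common extension $s\in\Por'_{\xi+1}$, take $G'\ni s\res\xi$. Then $p\res\xi,q\res\xi\in G$, and $p(\xi),q(\xi)$ are compatible in $\Qor_\xi$ when both are defined. So $p,q$ are compatible in $\Por_{\xi+1}$. Finally, let $E\subseteq\Por_{\xi+1}$ be dense, let $r'\conc a'\in\Por'_{\xi+1}$ and take $G'\ni r'$. The set $\{a:\exists r\in G\ (r\conc a\in E)\}\in V[G]$ is dense in $\Qor_\xi$, so one of its members is compatible with $a'$ in $\Qor'_\xi$. The corresponding $r\conc a$ is compatible with $r'\conc a'$.
\end{proof}

We need an explicit form of names. Let $z\in H(\theta)$. A \emph{$\Por$-code on $z$} is a function $f:z\times\omega\to\Por\times\omega$, say $f(t,k)=(p_{t,k},n_{t,k})$, such that $\{p_{t,k}:k<\omega\}$ is predense for each $t\in z$. Its \emph{value} $f^G:z\to\omega$ is given by $f^G(t)=n_{t,k}$ for the least $k$ with $p_{t,k}\in G$. If $\Por$ is ccc, every name for a function from $z$ to $\omega$ is equivalent to a code. If $\Por\lessdot\Por'$, the $\Por$-codes are exactly the $\Por'$-codes whose conditions lie in $\Por$, and the values agree. An automorphism $\gamma$ of $\Por$ acts on codes by moving their conditions, and $(\gamma f)^{\gamma G}=f^G$.

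\subsection{The ultrapower embedding}

Let $j:V\to M$ be the embedding given by a non-principal $\kappa$-complete ultrafilter on $\kappa$ (see \cite[Ch.~17]{jech}). Its critical point is $\kappa$, it is the identity on $H(\kappa)$, and $M$ is closed under $\kappa$-sequences. Every function from $\kappa$ to $\mu$ is bounded, so $j[\mu]$ is cofinal in $j(\mu)$. If $|X|\leq\lambda$, then $|j(X)|\leq\lambda^\kappa=\lambda$. For a poset and names in $M$, the forcing relation for bounded formulas is the same in $M$ and in $V$.

\section{Symmetric iterations}\label{SecSym}

Let $\Gamma$ be the group $2^{\lambda\times\omega}$ with addition modulo $2$. For $i<\lambda$ and $m<\omega$, let $\Gamma_{i,m}$ be the subgroup of functions that vanish outside $\{i\}\times[m,\omega)$. Put $\Gamma_i=\Gamma_{i,0}$.

\begin{definition}
A set $X$ with an action of $\Gamma$ is \emph{tame} if
\begin{enumerate}[(T1)]
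\item each $x\in X$ is fixed by $\Gamma_i$ for all but $<\theta$ many $i<\lambda$, and
\item for distinct $x,y\in X$ and $i<\lambda$, there is an $m$ with $y\notin\Gamma_{i,m}x$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{Tame}
Trivial actions are tame. Tameness is preserved by invariant subsets, disjoint unions, unions of chains, products of $<\theta$ factors, and passing from $X$ to $[X]^{<\omega}$.
\end{lemma}
\begin{proof}
For products, (T1) holds because $\theta$ is regular, and (T2) can be checked in one coordinate. For (T2) in $[X]^{<\omega}$, let $u\neq v$ be finite and choose $m$ that works for all pairs from $u\cup v$. If $\gamma\in\Gamma_{i,m}$ and $\gamma u=v$, then $\gamma$ fixes $u$ pointwise, a contradiction. The rest is immediate.
\end{proof}

\begin{definition}[Symmetric iterand]\label{DefSym}
Let $\Gamma$ act on $\Por$ by automorphisms, and let $\Qnm=(A,\dot\leq)$ be an iterand over $\Por$. Call $u\subseteq A$ \emph{safe} if $\Por$ forces that $u$ is centered in $\Qnm$. The iterand is \emph{symmetric} if it comes with a tame action of $\Gamma$ on $A$ and, for each $a\in A$, a \emph{label} $\ell(a)$, which is a finite function with values in $\omega$, such that:
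\begin{enumerate}[(S1)]
\item if $r\Vdash a\leq b$ and $\gamma\in\Gamma$, then $\gamma r\Vdash\gamma a\leq\gamma b$;
\item if $\ell(a)\cup\ell(b)$ is a function, then $\{a,b\}$ is safe;
\item for $a\in A$ and $i<\lambda$, there is an $m$ such that $\Gamma_{i,m}a$ is safe.
\end{enumerate}
An iteration is \emph{symmetric} if each $\Qnm_\xi$ is a symmetric iterand over $\Por_\xi$, where $\Gamma$ acts on $\Por_\xi$ coordinatewise.
\end{definition}

The actions and labels belong to the ground model. In a symmetric iteration, $\Gamma$ acts on each $\Por_\xi$ by automorphisms, by (S1). This action is tame by Lemma~\ref{Tame}.

\begin{example}\label{ExCohen}
Let $\Cor$ be the poset of finite partial functions from $\lambda\times\omega$ to $2$, with the action $(\gamma a)(t)=a(t)+\gamma(t)$. With $\ell(a)=a$, the set $\Cor\smallsetminus\{\varnothing\}$ is a symmetric iterand over the trivial poset. Indeed, $\Gamma_{i,m}$ fixes $a$ whenever $\dom a$ misses $\{i\}\times[m,\omega)$. If an iteration starts with this iterand, we identify $\Por_1$ with $\Cor$.
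\end{example}

The next lemma says that a block of consecutive symmetric iterands is a single symmetric iterand. Given a symmetric iteration and a nonempty interval $I=[\xi,\zeta)$ of its stages, let $A_I$ be the set of nonempty $a\in\Por_\zeta$ with $\dom a\subseteq I$. Define $\Qnm_I=(A_I,\dot\leq_I)$ over $\Por_\xi$ by declaring, for a $\Por_\xi$-generic $G$,
\[
a\leq_I b\iff r\cup a\leq r\cup b\ \text{ for some }r\in G.
\]
This is a preorder, since the relation $r\cup a\leq r\cup b$ persists when $r$ is strengthened in $\Por_\xi$. We give $A_I$ the coordinatewise action and the labels
\[
\ell_I(a)=\{((\eta,x),n):\eta\in\dom a,\ (x,n)\in\ell_\eta(a(\eta))\}.
\]

\begin{lemma}[Blocks]\label{Block}
$\Qnm_I$ is a symmetric iterand over $\Por_\xi$. The map $r\mapsto r$, $r\conc a\mapsto r\cup a$ is an isomorphism from $\Por_\xi$ followed by $\Qnm_I$ onto $\Por_\zeta$, and it commutes with the actions.
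\end{lemma}
\begin{proof}
Both (S1) and the last assertion follow once we show that $r\Vdash a\leq_I b$ implies $r\cup a\leq r\cup b$, the converse being trivial. So assume $r\Vdash a\leq_I b$. The conditions $r'$ with $r'\cup a\leq r'\cup b$ are dense below $r$, and in particular $\dom b\subseteq\dom a$. Given $\eta\in\dom b$ and $s\leq r\cup a\res\eta$ in $\Por_\eta$, choose such an $r'\leq s\res\xi$. Then $r'\cup s\res[\xi,\eta)$ extends both $s$ and $r'\cup a\res\eta$, so it forces $a(\eta)\leq b(\eta)$. As $s$ was arbitrary, $r\cup a\res\eta$ forces this too.

For (S2) and (S3), it suffices to show that a finite nonempty $u\subseteq A_I$ is safe whenever each $u_\eta=\{a(\eta):a\in u,\ \eta\in\dom a\}$ is safe. Start with any $r\in\Por_\xi$ and go through the finitely many $\eta$ with $u_\eta\neq\varnothing$ in increasing order. At $\eta$, extend the current condition in $\Por_\eta$ to decide a lower bound of $u_\eta$, and append this bound as coordinate $\eta$. We end with a condition $r'\cup b$, where $r'\in\Por_\xi$ and $b\in A_I$, which is below $r\cup a$ for all $a\in u$. Then $r'\leq r$ forces that $b$ is a lower bound of $u$.
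\end{proof}

\begin{corollary}\label{Global}
If $\Por$ is the final poset of a symmetric iteration, then $\Por$ is ccc, and for all $p\in\Por$ and $i<\lambda$ there is an $m$ such that $\Gamma_{i,m}p$ is centered.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{Block} with $\xi=0$. By the $\Delta$-system lemma, among uncountably many conditions there are two whose labels are compatible functions.
\end{proof}

We now define the one iterand that provides the lower bounds $\pfrak,\add(\Nwf)\geq\theta$ and $\add(\Mwf)\geq\mu$. It is the product of Hechler forcing with all small $\sigma$-linked posets, indexed by their codes.

\begin{definition}\label{DefS}
Let $\Por$ be a ccc poset on which $\Gamma$ acts tamely by automorphisms. Let $K(\Por)$ be the set of $\Por$-codes $R$ on $(\omega\times\nu)^2$, for some $0<\nu=\nu_R<\theta$, whose value is forced to be (the characteristic function of) a preorder on $\omega\times\nu$ in which each $\{n\}\times\nu$ is linked.

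The iterand $\Snm(\Por)$ consists of the triples $(\sigma,f,w)$ where $\sigma\in\omega^{<\omega}$, $f$ is a $\Por$-code on $\omega$, and $w$ is a finite partial function on $K(\Por)$ with $w(R)\in\omega\times\nu_R$. In $V[G]$, put $v\leq w$ iff $\dom w\subseteq\dom v$ and $v(R)$ is below $w(R)$ in $R^G$ for all $R\in\dom w$. The order of $\Snm(\Por)$ is
\[
(\tau,g,v)\leq(\sigma,f,w)\iff(\tau,g^G)\leq(\sigma,f^G)\text{ in }\Dor\ \text{ and }\ v\leq w .
\]
The set $K(\Por)$ is invariant under $\Gamma$. We let $\gamma(\sigma,f,w)=(\sigma,\gamma f,\gamma w)$, where $\gamma w=\{(\gamma R,w(R)):R\in\dom w\}$. The label of $(\sigma,f,w)$ sends $\varnothing$ to the number of $\sigma$ in a fixed enumeration of $\omega^{<\omega}$, and each $R\in\dom w$ to the first coordinate of $w(R)$.
\end{definition}

\begin{lemma}\label{LemS}
Let $\Por$ and $\Por'$ be as in Definition~\ref{DefS}.
\begin{enumerate}[(a)]
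\item $\Snm(\Por)$ is a symmetric iterand. It has size $\leq\lambda$ if $|\Por|\leq\lambda$.
\item Suppose $\Por\lessdot\Por'$ and the actions agree on $\Por$. Then the triples of $\Snm(\Por)$ are triples of $\Snm(\Por')$, with the same labels and action, and $\Por'$ forces $\Snm(\Por)\lessdot_{V^\Por}\Snm(\Por')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Tameness follows from Lemma~\ref{Tame}, the size from $\lambda^{<\theta}=\lambda$, and (S1) from the identity $(\gamma f)^{\gamma G}=f^G$ for codes. Two triples with compatible labels have the same stem, and at each common index their values lie in the same linked set. This gives (S2).

For (S3), fix $(\sigma,f,w)$ and $i$. By (T2), there is an $m$ such that distinct members of $\dom w$ lie in distinct $\Gamma_{i,m}$-orbits. Then the functions $\gamma w$, for $\gamma\in\Gamma_{i,m}$, agree on their common domains. So the union of finitely many of them is a common extension. The Hechler parts all have stem $\sigma$, so finitely many of them have a common extension too.

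(b) The requirement on $R^G$ is absolute, so $K(\Por)$ is the set of members of $K(\Por')$ whose conditions lie in $\Por$. This gives the first assertion. Let $G'$ be $\Por'$-generic and $G=G'\cap\Por$. Order and compatibility of triples are computed coordinatewise, and so are absolute. Let $E\in V[G]$ be dense in $\Snm(\Por)^G$, let $(\sigma,f,w)$ be a triple of $\Snm(\Por')$, and put $w_0=w\res K(\Por)$. The set
\[
\{(\tau,g^G):(\tau,g,v)\in E\text{ for some }v\leq w_0\}
\]
belongs to $V[G]$ and is dense in $\Dor^{V[G]}$, so it is predense in $\Dor^{V[G']}$. Choose $(\tau,g,v)\in E$ with $v\leq w_0$ and $(\tau,g^G)$ compatible with $(\sigma,f^{G'})$. Since $v\cup(w\smallsetminus w_0)$ extends $v$ and $w$, the two triples are compatible.
\end{proof}

\section{A preservation theorem}\label{SecPres}

\begin{theorem}\label{Pres}
Let $\Por$ be the final poset of a symmetric iteration. Assume that $\Cor\lessdot\Por$ and that the actions agree on $\Cor$. Then $\Por$ forces $\sfrak,\gfrak,\cov(\Nwf)\leq\theta$ and $\rfrak,\non(\Nwf)\geq\lambda$.
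\end{theorem}
\begin{proof}
Let $\dot c_i$ name the $i$-th Cohen real added by $\Cor$. For $\gamma\in\Gamma$ it is forced that $\gamma\dot c_i=\dot c_i+\gamma(i,\cdot)$. Call a name $\dot x$ for a subset of $\omega$ \emph{$i$-invariant} if $\Vdash\gamma\dot x=\dot x$ for all $\gamma\in\Gamma_i$. Put $B_k=[2^k,2^{k+1})$.

\begin{claim}\label{Flip}
If $\dot x$ is $i$-invariant, then $\Por$ forces:
\begin{enumerate}[(a)]
\item if $\dot x$ is infinite, then $\dot c_i$ splits $\dot x$;
\item $\dot c_i\res B_k=\dot x\res B_k$ for infinitely many $k$.
\end{enumerate}
\end{claim}
\begin{proof}
Fix $p\in\Por$ and $n<\omega$. By Corollary~\ref{Global}, choose $m\geq n$ such that $\Gamma_{i,m}p$ is centered.

(a) Suppose $p$ forces that $\dot x$ is infinite and that $\dot c_i$ has constant value $e$ on $\dot x\smallsetminus n$. Let $\gamma$ be the characteristic function of $\{i\}\times[m,\omega)$. Then $\gamma p$ forces that $\dot c_i$ has constant value $1-e$ on $\dot x\smallsetminus m$. This is impossible, as $p$ and $\gamma p$ are compatible.

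(b) Suppose $p$ forces $\dot c_i\res B_k\neq\dot x\res B_k$ for all $k\geq n$. Only finitely many $\gamma$ vanish outside $\{i\}\times B_m$, and they lie in $\Gamma_{i,m}$. A common extension of the corresponding conditions $\gamma p$ forces $\dot c_i\res B_m+t\neq\dot x\res B_m$ for every $t\in2^{B_m}$, which is absurd.
\end{proof}

Work in a generic extension $V[G]$, and let $W_i$ be the set of values of $i$-invariant names. A set that is arithmetically definable from finitely many members of $W_i$ is in $W_i$. The codes on $\omega$ form a tame set, so by (T1),
\begin{equation}\label{Most}
\text{each $x\subseteq\omega$ belongs to $W_i$ for all but $<\theta$ many $i<\lambda$.}\tag{$*$}
\end{equation}
Hence each real lies in some $W_i$ with $i<\theta$, and each set of $<\lambda$ reals is contained in some $W_i$ with $i<\lambda$. By Claim~\ref{Flip}(a), this gives $\sfrak\leq\theta$ and $\rfrak\geq\lambda$. By Claim~\ref{Flip}(b) and the Borel--Cantelli lemma, each $W_i$ is null. So $\cov(\Nwf)\leq\theta$ and $\non(\Nwf)\geq\lambda$.

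For $\beta<\theta$, let $\Gwf_\beta$ be the set of $y\in[\omega]^\omega$ such that no infinite $x\subseteq^*y$ belongs to $\bigcap_{\beta\leq i<\theta}W_i$. These families are $\subseteq^*$-downward closed, and their intersection is empty by \eqref{Most}. To get $\gfrak\leq\theta$, we check that each $\Gwf_\beta$ is groupwise dense. Given an interval partition $\langle J_n\rangle_{n<\omega}$, use \eqref{Most} to find $i\in[\beta,\theta)$ with $\{\min J_n:n<\omega\}\in W_i$, and put $y=\bigcup_{n\in c_i}J_n$. If some infinite $x\subseteq^*y$ were in $W_i$, then $\{n:x\cap J_n\neq\varnothing\}$ would be an infinite member of $W_i$ almost contained in $c_i$, contrary to Claim~\ref{Flip}(a). So $y\in\Gwf_\beta$.
\end{proof}

\section{Proof of the main result}\label{SecMain}

\begin{theorem}[Main result]\label{Main}
Let $\theta<\kappa<\mu<\lambda$ be uncountable regular cardinals, with $\kappa$ measurable and $\lambda^\kappa=\lambda$. Some ccc poset forces
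\begin{gather*}
\add(\Nwf)=\cov(\Nwf)=\pfrak=\sfrak=\gfrak=\theta,\qquad \add(\Mwf)=\bfrak=\dfrak=\cof(\Mwf)=\mu,\\
\non(\Nwf)=\afrak=\rfrak=\cfrak=\lambda .
\end{gather*}
\end{theorem}

\begin{definition}[Appropriate iteration]
A symmetric iteration $\Pit=\langle\Por_\xi,\Qnm_\xi\rangle_{\xi<\mu}$ is \emph{appropriate} if $|A_\xi|\leq\lambda$ for all $\xi<\mu$, and $\Qnm_\xi=\Snm(\Por_\xi)$ for every successor ordinal $\xi<\mu$. An appropriate iteration $\Pit'$ \emph{extends} $\Pit$ if $A_\xi\subseteq A'_\xi$ for all $\xi$, the actions and labels agree on $A_\xi$, and $\Por_\mu\lessdot\Por'_\mu$.
\end{definition}

Extension is transitive. Let $\Pit^0$ be the appropriate iteration that has the iterand of Example~\ref{ExCohen} at stage $0$ and a one-point iterand at each limit stage. It exists by Corollary~\ref{Global} and Lemma~\ref{LemS}(a).

\begin{lemma}\label{AllButA}
If $\Pit$ is appropriate and extends $\Pit^0$, then $\Por_\mu$ is ccc and forces all the equalities of Theorem~\ref{Main}, except possibly $\afrak=\lambda$.
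\end{lemma}
\begin{proof}
$\Por_\mu$ is ccc and has size $\lambda=\lambda^{\aleph_0}$, so it forces $\cfrak\leq\lambda$. Theorem~\ref{Pres} applies because $\Cor\lessdot\Por^0_\mu\lessdot\Por_\mu$. Let $G$ be generic and $G_\xi=G\cap\Por_\xi$. By the ccc and the regularity of $\mu$, each subset in $V[G]$ of a ground model set of size $<\mu$ belongs to $V[G_\xi]$ for some successor $\xi<\mu$.

Each successor stage $\xi$ adds a dominating real and a Cohen real over $V[G_\xi]$. Hence $\bfrak,\cov(\Mwf)\geq\mu$. These reals also form a dominating family and a non-meager set, so $\dfrak,\non(\Mwf)\leq\mu$.

By Subsection~\ref{SubsecInv}, it remains to find a filter meeting $<\theta$ given dense subsets of a given $\sigma$-linked poset of size $<\theta$. For some $0<\nu<\theta$, map $\omega\times\nu$ onto the poset so that each $\{n\}\times\nu$ has a linked image. Pull back the order and the dense sets. The results lie in $V[G_\xi]$ for some successor $\xi$. The pulled back order is the value of some $R\in K(\Por_\xi)$: take a name for it, and replace its value by the total relation whenever it fails the requirement in Definition~\ref{DefS}. Coordinate $R$ of stage $\xi$ adds a filter that is generic over $V[G_\xi]$, and its image is as required.
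\end{proof}

To obtain $\afrak=\lambda$ we build a chain of appropriate iterations. The next two lemmas are its successor step and its limit step.

\begin{lemma}\label{Succ}
Every appropriate $\Pit$ has an appropriate extension $\Pit'$ such that $\Por'_\mu$ forces that no almost disjoint family in $V^{\Por_\mu}$ of size $\geq\kappa$ is maximal.
\end{lemma}
\begin{proof}
\emph{The ultrapower.} Write $j(\Pit)=\langle\Por^*_\eta,\Qnm^*_\eta\rangle_{\eta<j(\mu)}$. By absoluteness, this is an iteration in $V$ as well as in $M$, and its final poset has size $\leq\lambda$. Let $\gamma\in\Gamma$ act on it as $j(\gamma)$ does. With this action it is symmetric in $V$. Indeed, it satisfies Definition~\ref{DefSym} in $M$ for the group $j(\Gamma)$, we have $j(\theta)=\theta$, and $j$ maps $\Gamma_{i,m}$ into the subgroup of $j(\Gamma)$ with indices $j(i),m$.

If $\xi<\mu$ is a successor, then $\Qnm^*_{j(\xi)}$ is $\Snm(\Por^*_{j(\xi)})$ as computed in $M$. Codes have size $<\theta$, so all $\Por^*_{j(\xi)}$-codes belong to $M$. Being a code, and being a member of $K(\Por^*_{j(\xi)})$, are absolute. Thus $\Qnm^*_{j(\xi)}=\Snm(\Por^*_{j(\xi)})$ in $V$ too.

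\emph{Regrouping.} For $\xi\leq\mu$ put $\xi^-=\sup\{j(\eta)+1:\eta<\xi\}$. Since $\mu^-=j(\mu)$, the intervals $I_\xi=[\xi^-,j(\xi)]$, for $\xi<\mu$, partition $j(\mu)$. If $\xi$ is a successor, then $I_\xi=\{j(\xi)\}$ and we let $\Qnm'_\xi$ be $\Qnm^*_{j(\xi)}$. Otherwise we let $\Qnm'_\xi$ be the block $\Qnm^*_{I_\xi}$. By Lemma~\ref{Block} and induction on $\xi$, this defines an appropriate iteration $\Pit'$, with $\Por'_\xi$ identified with $\Por^*_{\xi^-}$. At a limit $\xi$, both posets are the unions of the preceding ones.

\emph{The embedding.} The map $j:\Por_\mu\to\Por'_\mu$ preserves order and incompatibility, and commutes with the actions. A maximal antichain $E$ of $\Por_\mu$ is countable, so $j[E]=j(E)$ is a maximal antichain of $\Por'_\mu$. Moreover, $j$ works coordinatewise: it sends $a\in A_\xi$ to $j(a)$, placed at $j(\xi)\in I_\xi$.

By recursion on $\xi$, we rename the members of $A'_\xi$ so that these injections become inclusions. If $\xi$ is not a successor, we simply rename the image of $a$ as $a$. We also rename the arguments of the labels injectively, so that $(j(\xi),j(x))$ becomes $x$ for each argument $x$ of an old label. Then the old labels are kept. If $\xi$ is a successor, we use the renaming induced by that of $\Por'_\xi$, so that the iterand is still $\Snm(\Por'_\xi)$. This turns $j(a)$ into $a$, because $j$ changes a triple only by moving the conditions that occur in its codes. Now $\Pit'$ extends $\Pit$.

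\emph{Almost disjoint families.} Let $\nu\geq\kappa$, and let $\bar f=\langle f_\varepsilon\rangle_{\varepsilon<\nu}$ be $\Por_\mu$-codes whose values are forced by $p\in\Por_\mu$ to be infinite and pairwise almost disjoint subsets of $\omega$. Put $f=j(\bar f)(\kappa)$. Since $\kappa$ is not in the range of $j$, elementarity shows that $j(p)$ forces the value of $f$ to be infinite and almost disjoint from the value of each $j(f_\varepsilon)$. This holds in $M$, hence in $V$. After the renaming, $j(p)=p$ and $j(f_\varepsilon)=f_\varepsilon$. So $p$ forces in $\Por'_\mu$ that the family is not maximal.
\end{proof}

\begin{lemma}\label{Limit}
Let $\delta\leq\lambda$ be a limit ordinal and let $\langle\Pit^\alpha\rangle_{\alpha<\delta}$ be a chain of appropriate iterations, increasing under extension. Some appropriate $\Pit$ extends every $\Pit^\alpha$. If $\delta=\lambda$, we can take $\Por_\mu=\bigcup_{\alpha<\lambda}\Por^\alpha_\mu$ as a set.
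\end{lemma}
\begin{proof}
We define $\Pit$ by recursion on $\xi$, keeping $\Por^\alpha_\xi\lessdot\Por_\xi$ for all $\alpha<\delta$. Lemma~\ref{Emb}(b) maintains this at limits. Given $\Por_\xi$, by Lemma~\ref{Emb}(c) we need a symmetric iterand $\Qnm_\xi$ of size $\leq\lambda$ that contains each $A^\alpha_\xi$, with its action and labels, and satisfies
\begin{equation}\label{Goal}
\Vdash_{\Por_\xi}\Qnm^\alpha_\xi\lessdot_{V^{\Por^\alpha_\xi}}\Qnm_\xi\qquad\text{for all }\alpha<\delta.\tag{$**$}
\end{equation}
If $\xi$ is a successor, $\Qnm_\xi=\Snm(\Por_\xi)$ works by Corollary~\ref{Global} and Lemma~\ref{LemS}.

Otherwise let $A_\xi=\bigcup_{\alpha<\delta}A^\alpha_\xi$, with the union of the actions and of the labellings. For a $\Por_\xi$-generic $G$, let $\Qor^\alpha_\xi$ be the value of $\Qnm^\alpha_\xi$ under $G\cap\Por^\alpha_\xi$. By Lemma~\ref{Emb}(a) and (c),
\[
\Qor^\alpha_\xi\lessdot_{V[G\cap\Por^\alpha_\xi]}\Qor^\beta_\xi\qquad\text{for }\alpha<\beta<\delta .
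\]
Order $A_\xi$ by the union of this increasing chain of preorders. Any instance of compatibility in the union holds in some $\Qor^\beta_\xi$, and any member of the union belongs to some $\Qor^\beta_\xi$. So \eqref{Goal} follows. A safe subset of $A^\alpha_\xi$ remains safe, which gives (S2) and (S3). For (S1), let $T$ be the set of triples $(r,a,b)$ such that, for some $\alpha$, the condition $r\in\Por^\alpha_\xi$ forces $a\leq b$ in $\Qnm^\alpha_\xi$. Then $T$ is $\Gamma$-invariant, and $s\in\Por_\xi$ forces $a\leq b$ iff $\{r:(r,a,b)\in T\}$ is predense below $s$. This gives (S1) and completes the recursion.

If $\delta=\lambda$, then $\Por_\xi=\bigcup_{\alpha<\lambda}\Por^\alpha_\xi$ by induction on $\xi$. The only point to check is that each triple of $\Snm(\Por_\xi)$ is a triple of some $\Snm(\Por^\alpha_\xi)$. This holds because it involves $<\theta$ conditions and $\lambda$ is regular.
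\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Starting from $\Pit^0$, build a chain $\langle\Pit^\alpha\rangle_{\alpha\leq\lambda}$ of appropriate iterations, using Lemma~\ref{Succ} at successors and Lemma~\ref{Limit} at limits. Let $G$ be $\Por^\lambda_\mu$-generic. By Lemma~\ref{AllButA}, we only need to show that $\afrak\geq\lambda$ in $V[G]$.

Suppose there is a mad family of size $\nu<\lambda$. Then $\nu\geq\bfrak=\mu>\kappa$. The family is enumerated by the values of a ground model sequence of $\nu$ codes. Since $\Por^\lambda_\mu=\bigcup_{\alpha<\lambda}\Por^\alpha_\mu$ and $\lambda$ is regular, these are all $\Por^\alpha_\mu$-codes for a single $\alpha<\lambda$. So the family belongs to $V[G\cap\Por^\alpha_\mu]$. By Lemma~\ref{Succ} it is not maximal in $V[G\cap\Por^{\alpha+1}_\mu]$, a contradiction.
\end{proof}

\section{Questions}\label{SecQ}

The measurability of $\kappa$ is used only in Lemma~\ref{Succ}. The known way to avoid it \cite{shelah,FM} depends on the combinatorics of a particular template.

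\begin{question}
Assume GCH, and let $\theta<\mu<\lambda$ be uncountable regular cardinals. Given an appropriate iteration $\Pit$ and a $\Por_\mu$-name for an almost disjoint family of size in $[\mu,\lambda)$, can one find, without large cardinals, an appropriate extension of $\Pit$ that forces the family not to be maximal?
\end{question}

\end{document}
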